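\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\til}{\widetilde}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Mock theta conjectures of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the mock theta conjectures writes a fifth order mock theta function as a value of the universal mock theta function plus one theta quotient.
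Analogous identities have been proved in orders $7$, $11$, and $13$.
Here we prove explicit identities in every order $N$ prime to $6$: one family for Zagier's higher order mock theta functions, and another which uses only $N$ theta quotients.
We then show that, for functions with rational coefficients, a single theta quotient is possible exactly when $N$ is $5$, $7$, or $13$.
No restriction is placed on the auxiliary level or on the growth of the coefficients.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Ramanujan's lost notebook contains an identity for each of his ten mock theta functions of fifth order.
Andrews and Garvan \cite{AG} named these the mock theta conjectures.
Write $(x;q)_n:=\prod_{k=0}^{n-1}(1-xq^k)$ and
\[
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty,\qquad M(r,q):=\sum_{n\geq 1}\frac{q^{n(n-1)}}{(q^r;q)_n(q^{1-r};q)_n}.
\]
For $f_0(q)=\sum_{n\geq0}q^{n^2}/(-q;q)_n$ and $\chi_0(q)=\sum_{n\geq0}q^n/(q^{n+1};q)_n$ the identities read
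\begin{align}
f_0(q)&=-2q^2M(\tfrac15,q^{10})+\frac{j(q^5;q^{10})\,j(q^2;q^5)}{(q;q)_\infty},\label{eq:f0}\\
\chi_0(q)-2&=3qM(\tfrac15,q^5)-\frac{(q^5;q^5)_\infty^2\,j(q^2;q^5)}{j(q;q^5)^2}.\label{eq:chi0}
\end{align}
Hickerson proved the conjectures \cite{H1} and found three analogues of seventh order \cite{H2}.
Andersen \cite{A1,A2} gave unified proofs by reading the identities as equalities between vector-valued modular forms for the Weil representation.

Zagier \cite[\S6]{Za} indicated how to build mock theta functions of higher order from indefinite theta series of weight $2$, and Li and Schwagenscheidt \cite{LS} carried out such a construction for every index.
Nasri-Roudsari \cite{NR} recently proved a conjecture of Garvan by writing each of Zagier's eleventh order functions as a value of $M(r,q)$ plus six theta quotients.
Costin, Dunne, and Saraeb \cite[Corollary 3.4]{CDS} gave companions of order $13$ to Hickerson's identities.
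Garvan has described vectors of every prime order (see \cite[Appendix 3]{CDS}), and a treatment of prime orders in terms of Dyson's rank is announced in \cite[Remark 4]{BGKR}.

In this paper we prove such identities in all orders at once, and we determine the orders in which they can be as simple as \eqref{eq:f0} and \eqref{eq:chi0}.
Throughout, $N>1$ is prime to $6$, the indices $a,b$ run over $1,\dots,\frac{N-1}2$, and $e(x):=e^{2\pi ix}$, $\zeta_N:=e(1/N)$, $q:=e(\tau)$, $y:=\im\tau$.
Let $\chi_{12}$ and $\chi_{-4}$ be the Kronecker characters.
Put $c_a(r):=\chi_{12}(n)$ if $r=Nn-6a$ with $n\in\Z$, and $c_a(r):=0$ otherwise.
With $E(x):=2\int_0^xe^{-\pi t^2}dt$, define
\begin{align*}
M_a(\tau)&:=q^{-\frac{(N-6a)^2}{24N}}\left(\delta_a+q^aM(\tfrac aN,q^N)\right),\\
R_a(\tau)&:=-\frac12\sum_{r\in\Z}c_a(r)\left(\sgn r-E\big(r\sqrt{y/6N}\big)\right)q^{-\frac{r^2}{24N}},
\end{align*}
where $\delta_a=1$ if $6a<N$ and $\delta_a=0$ otherwise.
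Then $M_a+R_a$ is the usual completion of $M_a$.

A \emph{mock theta vector of order $N$ and level $L$}, where $(L,N)=1$, is a vector $\bm F=(F_a)$ of $q$-series, holomorphic on $\HH$, such that the span of the functions $F_a+R_a$ is stable under the weight $\frac12$ action of $\Gamma(L)$.
For example (see \cite{A1,Za,Zw1}), Ramanujan's functions give the vectors
\[
\tfrac13\left(q^{-\frac1{120}}(\chi_0(q)-2),\ q^{\frac{71}{120}}\chi_1(q)\right)\quad\text{and}\quad-\tfrac12\left(q^{-\frac1{120}}f_0(q^{\frac12}),\ q^{\frac{11}{120}}f_1(q^{\frac12})\right)
\]
of order $5$ and levels $1$ and $2$.
A \emph{theta quotient} is a nonzero finite product $c\,q^\delta\prod_ij(\xi_iq^{a_i};q^{m_i})^{e_i}$, where $c\in\C$, the $\xi_i$ are roots of unity, $a_i\in\Q$, $m_i\in\Q_{>0}$, and $e_i\in\Z$.
We require $\sum e_i=1$ and $\delta=\sum e_i(m_i-2a_i)^2/8m_i$, so that the product is modular of weight $\frac12$.
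For the two vectors above, the mock theta conjectures say that each $F_a-M_a$ is a theta quotient.

Our first result concerns the series
\begin{equation}\label{eq:Zdef}
Z_a(\tau):=\frac1{2\eta^3(\tau)}\sum_{\substack{m,r\in\Z\\ m>|r|/\sqrt{3N}}}\chi_{-4}(m)c_a(r)\left(m\sgn r-\frac r{\sqrt{3N}}\right)q^{\frac{m^2}8-\frac{r^2}{24N}}.
\end{equation}
Up to normalization these are $\chi_0,\chi_1$ when $N=5$, Ramanujan's seventh order functions when $N=7$, and Zagier's eleventh order functions when $N=11$ (see Sections~\ref{sec:identities} and~\ref{sec:remaining}).
Let
\[
\vartheta(z;\tau):=\sum_{m\in\Z}\chi_{-4}(m)q^{\frac{m^2}8}e(\tfrac{mz}2)=-q^{\frac18}e(-\tfrac z2)\,j(e(z);q),\qquad
\theta_k(z):=\sum_{n\equiv k\,(N)}q^{\frac{n^2}{2N}}e(\tfrac{nz}N).
\]

\begin{theorem}\label{thm:zagier}
The vector $\bm Z=(Z_a)$ is a mock theta vector of order $N$ and level $1$ with rational coefficients.
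Let $t,u$ be positive integers with $t^2-3Nu^2=1$. Then
\begin{multline*}
Z_a=M_a-\frac{\eta^5(N\tau)}{6Ntu\,\eta^3(\tau)}\sum_{m,n=0}^{t-1}\sum_{k=0}^{N-1}(-1)^{m+n}\zeta_N^{-3an}q^{\frac{3(Nm-a)^2}{2N}}\\
\times\frac{\vartheta(3uz_{mn};\tau)\,\vartheta(2z_{mn};N\tau)\,\theta_k(z_{mn})\,\theta_{3at-k}(z_{mn})}{\vartheta^3(z_{mn};N\tau)\,\theta_k(0)\,\theta_{3at-k}(0)},
\end{multline*}
where $z_{mn}:=((Nm-a)\tau+n)/t$.
\end{theorem}

Each nonzero term, taken with the factor in front, is a theta quotient.
The number of terms can be very large, but another choice of vector gives a short identity.

\begin{theorem}\label{thm:short}
Let
\[
\phi_N(z;\tau):=\frac{\eta^3(\tau)\,\vartheta^2(3z;\tau)\,\vartheta^{N-5}(2z;\tau)}{9\cdot2^{N-5}\,\vartheta^{N-2}(z;\tau)}.
\]
Then the functions
\begin{equation}\label{eq:short}
M_a+\frac{q^{\frac{3a^2}{2N}}}{N\eta(N\tau)}\sum_{k=0}^{N-1}(-1)^k\zeta_N^{3ak}\,\phi_N\!\left(\frac{a\tau+k}N;\tau\right)
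\end{equation}
form a mock theta vector of order $N$ and level $1$ with rational coefficients.
\end{theorem}

Our last result gives all the orders in which one theta quotient suffices.

\begin{theorem}\label{thm:single}
There is a mock theta vector $\bm F$ of order $N$, of some level and with rational coefficients, for which every $F_a-M_a$ is a single theta quotient if and only if $N\in\{5,7,13\}$.
When $N$ is prime, the assumption on the coefficients can be dropped.
The vector $\bm Z$ has this property if and only if $N\in\{5,7\}$.
\end{theorem}

In all other orders the least number of theta quotients therefore lies between $2$ and $N$; we do not determine it.
We claim no novelty for the existence statement in Theorem~\ref{thm:single} (see \cite{H1,H2,CDS}), but we include a short uniform proof.

Theorem~\ref{thm:zagier} is proved by a residue computation in the spirit of the work of Hickerson and Mortenson \cite{HM} and of Mortenson and Zwegers \cite{MZ} on double sums of weight $1$.
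Theorem~\ref{thm:short} uses Zwegers' decomposition of meromorphic Jacobi forms \cite[Chapter 3]{Zw1} (see also \cite{DMZ}).
For Theorem~\ref{thm:single} we work $p$-adically, with $p\mid N$.
At the cusp $0$ the function $M_a$ acquires a denominator above $p$, and the leading coefficient of a theta quotient divides all the others.
This forces a part of $\bm F$ to have the smallest possible pole, and Cheng and Duncan \cite{CD} have classified the mock Jacobi theta functions with such poles.

\section{Definitions and transformations}\label{sec:prelim}

Let $T:=\smat1101$ and $S:=\smat0{-1}10$.
For $\gamma=\smat ABCD\in\SL_2(\Z)$ we write $(f|\gamma)(\tau):=(C\tau+D)^{-1/2}f(\gamma\tau)$.
We write $f\doteq g$ if $f/g$ is a constant root of unity.

For odd $\ell>0$, the Appell function of level $\ell$ and its completion are
\begin{align*}
A_\ell(z,w;\tau)&:=e(\tfrac{\ell z}2)\sum_{n\in\Z}\frac{(-1)^nq^{\ell n(n+1)/2}e(nw)}{1-e(z)q^n},\\
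\til A_\ell(z,w;\tau)&:=A_\ell(z,w;\tau)-\frac12\sum_{k=0}^{\ell-1}e(kz)\,\vartheta(w+k\tau;\ell\tau)\,R(\ell z-w-k\tau;\ell\tau),
\end{align*}
where $R(z;\tau):=\sum_m\chi_{-4}(m)\big(\sgn m-E((\frac m2+\frac{\im z}y)\sqrt{2y})\big)q^{-m^2/8}e(-\frac{mz}2)$.
Zwegers \cite{Zw2} proved that, for integers $m,n,m',n'$,
\begin{align}
\til A_\ell(z+m\tau+n,w+m'\tau+n')&=(-1)^{m+n}e\big((\ell m-m')z-mw\big)q^{\frac{\ell m^2}2-mm'}\til A_\ell(z,w),\label{eq:Aell}\\
\til A_\ell\left(\tfrac z{C\tau+D},\tfrac w{C\tau+D};\gamma\tau\right)&=(C\tau+D)\,e\!\left(\tfrac{C(2zw-\ell z^2)}{2(C\tau+D)}\right)\til A_\ell(z,w;\tau).\notag
\end{align}
For any odd $\ell$, we say that $\phi(z;\tau)$ has \emph{degree} $\ell$ if
\[
\phi(z+m\tau+n)=(-1)^{m+n}q^{-\frac{\ell m^2}2}e(-\ell mz)\phi(z),\quad
\phi\left(\tfrac z{C\tau+D};\gamma\tau\right)=(C\tau+D)\,e\!\left(\tfrac{\ell Cz^2}{2(C\tau+D)}\right)\phi(z;\tau).
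\]
Thus $\til A_3(z,0)$ has degree $-3$ and $\til A_\ell(z,\ell z)$ has degree $\ell$.
If $\sum e_k=-1$ and $\sum k^2e_k$ is odd, then $\eta^3\prod_k\vartheta(kz)^{e_k}$ has degree $\sum k^2e_k$.
A function of degree $\ell$ is odd in $z$, and its values $\phi[\alpha,\beta](\tau):=e(\frac\ell2\alpha(\alpha\tau+\beta))\,\phi(\alpha\tau+\beta;\tau)$ satisfy
\begin{equation}\label{eq:bracket}
\begin{aligned}
\phi[\alpha,\beta](\gamma\tau)&=(C\tau+D)\,\phi[(\alpha,\beta)\gamma](\tau),\\
\phi[\alpha+m,\beta+n]&=(-1)^{m+n+mn}e\big(\tfrac\ell2(\alpha n-\beta m)\big)\phi[\alpha,\beta].
\end{aligned}
\end{equation}

Let $x=e(z)$. The standard formulas for the universal mock theta function (see \cite{GM}) give
\begin{align*}
\mathcal N(z;\tau):=\frac{A_3(z,0;\tau)}{\eta(\tau)}+q^{-\frac1{24}}x^{\frac12}
&=q^{-\frac1{24}}\Big(x^{\frac12}+x^{\frac32}\sum_{n\geq1}\frac{q^{n(n-1)}}{(x;q)_n(q/x;q)_n}\Big)\\
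&=\frac{q^{-\frac1{24}}}{x^{-\frac12}-x^{\frac12}}\sum_{n\geq0}\frac{q^{n^2}}{(xq;q)_n(q/x;q)_n}.
\end{align*}
Since $\vartheta(\tau;3\tau)=-q^{-1/6}\eta(\tau)$ and $\vartheta(2\tau;3\tau)=-q^{-2/3}\eta(\tau)$, we have
\begin{equation}\label{eq:A3}
\frac{\til A_3(z,0;\tau)}{\eta(\tau)}=\mathcal N(z;\tau)-\frac12\sum_{n\in\Z}\chi_{12}(n)\left(\sgn n-E\big((n-\tfrac{6\im z}y)\sqrt{y/6}\big)\right)q^{-\frac{n^2}{24}}x^{\frac n2}.
\end{equation}
In particular, writing $\til A_3[\alpha,\beta]$ for the values of $\til A_3(z,0)$,
\begin{equation}\label{eq:Mtil}
\til M_a:=M_a+R_a=\frac{\til A_3[\frac aN,0](N\tau)}{\eta(N\tau)}.
\end{equation}
The \emph{holomorphic part} of such a function is what remains after the terms $(1-E(2\sqrt{\nu y}))q^{-\nu}$ with $\nu>0$ are removed.
Define
\begin{gather*}
\omega_a(r):=c_a(r)-c_a(-r),\qquad s_{ab}:=-2\chi_{12}(N)(-1)^{a+b}\sin\frac{6\pi ab}N,\\
P_a(\tau):=-i\,\mathcal N(\tfrac aN;\tfrac\tau N)\in\frac{q^{-\frac1{24N}}}{2\sin(\pi a/N)}\left(1+q^{\frac1N}\Z[\zeta_N][[q^{\frac1N}]]\right).
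\end{gather*}
If $r\equiv-6b\pmod N$ then $c_b(r)=(-1)^b\chi_{12}(Nr)$. It follows that
\begin{equation}\label{eq:sine}
2\chi_{12}(r)\sin\frac{\pi ar}N=\sum_bs_{ab}\,\omega_b(r)\qquad\text{for all }r\in\Z.
\end{equation}

\begin{lemma}\label{lem:M}
\begin{enumerate}[\upshape(i)]
\item We have $\til M_a(\tau+1)=e\big(-\frac{(N-6a)^2}{24N}\big)\til M_a(\tau)$ and
\[
\til M_a(-1/\tau)=\sqrt{-i\tau/N}\,\Big(P_a(\tau)+\sum_bs_{ab}R_b(\tau)\Big).
\]
\item If $\gamma\in\Gamma_0(N)$ then $\til M_a|\gamma=\epsilon\til M_b$, where $b\equiv\pm Aa\pmod N$ and $\epsilon$ is a root of unity. If $\gamma\in\Gamma(N)$ then $\epsilon^{24}=1$.
The same formula, with the same $\epsilon$, holds for $\phi[\frac aN,0](N\tau)/\eta(N\tau)$ whenever $\phi$ has degree $\ell\equiv-3\pmod{2N}$.
\item Let $(a,N)=1$, $g=(c,N)>1$, and $\gamma_c:=\smat10c1$. Then the holomorphic part of $\sqrt{N/g}\,\til M_a|\gamma_c$ has algebraic integer coefficients, and $\sqrt{N/g}\,\eta(N\tau)|\gamma_c$ has a root of unity as its leading coefficient.
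\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in (i) is clear from the exponents.
By \eqref{eq:bracket} and \eqref{eq:Mtil} we have $\til M_a(-1/\tau)=-i\sqrt{-i\tau/N}\,\til A_3(\frac aN,0;\frac\tau N)/\eta(\frac\tau N)$.
The second formula follows on combining the terms $n$ and $-n$ in \eqref{eq:A3} and applying \eqref{eq:sine}.

For (ii), apply \eqref{eq:bracket} to $\smat A{NB}{C/N}D$, which sends $(\frac aN,0)$ to $(\frac{Aa}N,Ba)$.
The factor $\epsilon$ is the product of an eta multiplier, a sign independent of $\ell$, and $e(\pm\ell abB/2N)$.

For (iii), write $\smat N001\gamma_c=\smat{N/g}**{*}\smat g*0{N/g}$ with the first factor in $\SL_2(\Z)$, and let $\tau'$ be the image of $\tau$ under the second factor.
Then $\sqrt{N/g}\,\eta(N\tau)|\gamma_c\doteq\eta(\tau')$ and $\sqrt{N/g}\,\til M_a|\gamma_c\doteq\til A_3[\alpha,\beta](\tau')/\eta(\tau')$, where $\beta\in\Q$ and $\alpha$ is the fractional part of $a/g$.
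Since $0<\alpha<1$ and $6\alpha\notin\Z$, the claim follows from \eqref{eq:A3}.
\end{proof}

We also need two facts about theta quotients.
Fix a prime $p\geq5$ and a valuation $v$ of $\C$ with $v(p)=1$, and let $\Z_{(p)}=\{x\in\Q:v(x)\geq0\}$.
The valuation of a $q$-series is the infimum of the valuations of its coefficients.
Let $K$ be the field generated by the roots of unity of order prime to $p$, so that $v(K^\times)=\Z$.

\begin{lemma}\label{lem:unit}
Let $U$ be a theta quotient, let $\gamma\in\SL_2(\Z)$, and let $k$ be sufficiently large in terms of~$U$.
\begin{enumerate}[\upshape(i)]
\item The leading coefficient of $U|\gamma$ has valuation $v(U|\gamma)$.
\item If $\gamma$ is diagonal modulo $p^k$, then $v(U|\gamma)=v(U)$ and $v(U|\gamma S)=v(U|S)$.
\item If $U$ has rational coefficients and $\gamma\in\Gamma(p^k)$, then $U|\gamma$ has coefficients in $K$.
\end{enumerate}
\end{lemma}

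\begin{proof}
Recall the Siegel functions
\[
g_{\alpha,\beta}:=q^{\frac12B_2(\alpha)}\prod_{n\geq0}\big(1-e(\beta)q^{n+\alpha}\big)\big(1-e(-\beta)q^{n+1-\alpha}\big),
\]
indexed by nonzero $(\alpha,\beta)\in(\Q/\Z)^2$ with $0\leq\alpha<1$, where $B_2(x)=x^2-x+\frac16$.
They satisfy $g_{\alpha,\beta}\circ\gamma\doteq g_{(\alpha,\beta)\gamma}$ \cite[Chapter 2]{KL}.
Regrouping the factors of $U$ shows that $U^2/\eta^2$ is a constant times a product of integer powers of Siegel functions.
Divided by its leading term, such a product has algebraic integer coefficients.
Since $p$ is odd, its square root has $v$-integral coefficients, and (i) follows.

The leading coefficient of $g_{\alpha,\beta}$ has valuation $0$ unless $\alpha=0$ and $\beta$ has $p$-power order, in which case the valuation depends only on that order.
For large $k$ these conditions are preserved by $\Gamma_0(p^k)$ for all the Siegel functions occurring in $U$ and $U|S$.
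Both $\gamma$ and $S^{-1}\gamma S$ lie in this group, which gives (ii).

For (iii), take $k$ so that the modular function $U/\eta$ has level $n=p^kn'$ with $p\nmid n'$.
The group ${\rm GL}_2(\Z/n\Z)$ acts on the modular functions of level $n$ with coefficients in $\Q(\zeta_n)$, with $\SL_2$ acting by composition and $\smat100d$ acting on the coefficients by $\zeta_n\mapsto\zeta_n^d$ \cite[\S6.2]{Sh}.
If $d\equiv1\pmod{n'}$ then $\smat100d$ commutes with $\gamma$ modulo $n$, so it fixes $(U/\eta)\circ\gamma$.
\end{proof}

The second fact is needed only when $p^2\mid N$. We postpone its proof to Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:local}
Let $N=p^f$ and $\kappa:=v(1-\zeta_N)=1/(p^f-p^{f-1})$.
Let $U$ be a theta quotient with rational coefficients whose exponents lie in $\delta+\Z_{(p)}$, where $v(\delta)=-f$.
Suppose that the exponents of $U|S$ lie in $\frac1N\Z_{(p)}$.
Then $U|S$ has a term $c\,q^\nu$ with $v(\nu)=-f$ and $v(c)\leq v(U|S)+2\kappa$.
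\end{lemma}

\section{Mock theta vectors and the Weil representation}\label{sec:weil}

As in \cite[\S3]{A1}, but with index $6N$ in place of $60$, let $\rho$ be the unitary representation of the metaplectic cover of $\SL_2(\Z)$ on $\C[\Z/12N\Z]$ given by
\[
\rho(T)\mathfrak e_h=e\big(-\tfrac{h^2}{24N}\big)\mathfrak e_h,\qquad\rho(S)\mathfrak e_h=\frac1{\sqrt{-12Ni}}\sum_{h'\,(12N)}e\big(\tfrac{hh'}{12N}\big)\mathfrak e_{h'}.
\]
We lift each $\gamma$ using the principal square root.
The vectors $\mathfrak v_a:=\sum_h\omega_a(h)\mathfrak e_h$ are orthogonal and of equal length.
Their span $V$ consists of the vectors $\sum_h\chi_{12}(h)g(h)\mathfrak e_h$ with $g$ an odd function on $\Z/N\Z$.
From \eqref{eq:sine} and the Gauss sum $\sum_{n\,(12)}\chi_{12}(n)e(\frac{nh}{12})=\sqrt{12}\,\chi_{12}(h)$ we find that
\begin{equation}\label{eq:rho}
\rho(T)\mathfrak v_a=e\big(-\tfrac{(N-6a)^2}{24N}\big)\mathfrak v_a=e(-\tfrac N{24})\zeta_N^{-3\cdot\overline2a^2}\mathfrak v_a,\qquad\rho(S)\mathfrak v_a=\sqrt{-i/N}\sum_bs_{ab}\mathfrak v_b,
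\end{equation}
where $\overline2$ is the inverse of $2$ modulo $N$.
So $V$ is invariant.
We identify $\bm F$ with $\sum F_a\mathfrak v_a$ and put $\til{\bm F}:=\bm F+\bm R$.
The formula $\til{\bm F}\|\gamma:=\rho(\gamma)^{-1}\til{\bm F}|\gamma$ defines a right action of $\SL_2(\Z)$.

\begin{lemma}\label{lem:weil}
For every $\gamma\in\SL_2(\Z)$ the function $\bm R\|\gamma-\bm R$ is holomorphic.
If $\bm F$ is holomorphic and the span of the $\til F_a$ is stable under $|\gamma$, then $\til{\bm F}\|\gamma=\til{\bm F}$.
\end{lemma}

\begin{proof}
The first claim holds for $S$ and $T$ by Lemma~\ref{lem:M}(i) and \eqref{eq:rho}, and hence for all $\gamma$.
The derivative $\partial R_a/\partial\overline\tau$ is a nonzero multiple of $y^{-1/2}\sum_rc_a(r)\,r\,\overline q^{\,r^2/24N}$, and these series have disjoint nonempty sets of exponents.
So the span of the $\til F_a$ contains no nonzero holomorphic function.
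The components of $\til{\bm F}\|\gamma-\til{\bm F}$ are holomorphic and lie in this span.
\end{proof}

In particular, $\til{\bm M}\|\gamma=\til{\bm M}$ for $\gamma\in\Gamma_0(N)$, and $\rho(\gamma)$ acts on $V$ by the monomial matrix of Lemma~\ref{lem:M}(ii).
If $\bm F$ is a mock theta vector of level $L$, then $\til{\bm F}\|\gamma=\bm F'+\bm R$ depends only on $\gamma$ modulo $L$.
We call the vectors $\bm F'$ the \emph{conjugates} of $\bm F$.
They have level $L$, and their average over $\SL_2(\Z/L\Z)$ has level $1$.

\begin{proposition}\label{prop:CD}
Let $\bm F$ be a mock theta vector of order $N$ and level $1$, and let $W\neq0$ be an invariant subspace of $V$.
If $\langle\bm F,\mathfrak w\rangle=O(q^{-1/24N})$ for all $\mathfrak w\in W$, then $N\in\{5,7,13\}$.
\end{proposition}

\begin{proof}
A weak mock Jacobi form of weight $1$ and index $m$ is an optimal mock Jacobi theta function if its theta coefficients are $O(q^{-1/4m})$ and its shadow involves only exponents $r^2/4m$ with $r\in\Z$.
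By \cite[Theorem 1.2.1]{CD}, a nonzero one exists only if some extension of $\Gamma_0(m)$ by Atkin--Lehner involutions has genus zero and omits the Fricke involution.
By \cite[Table 1]{CD}, the multiples of $6$ with this property are $6,12,18,24,30,36,42,60$, and $78$.
The projection of $\bm F$ to $W$ is the vector of theta coefficients of such a form, with $m=6N$.
It is nonzero because its completion is not holomorphic.
\end{proof}

\section{Proof of Theorems~\ref{thm:zagier} and~\ref{thm:short}}\label{sec:identities}

\begin{proof}[Proof of Theorem~\ref{thm:zagier}]
Let $Q:=\frac{m^2}8-\frac{r^2}{24N}$.
This form is preserved by
\[
\sigma(m,r):=(tm+ur,\,3Num+tr).
\]
We write $(m^*,r^*):=\sigma^{-1}(m,r)$, so that $r^*=tr-3Num$.
The integers $t$ and $u$ have opposite parity.
Hence $m^*r^*$ is odd exactly when $mr$ is, and then $m^*r^*\equiv(2t^2-1)mr\pmod4$.
Also $r^*\equiv tr\pmod{3N}$.
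It follows that $\sigma$ multiplies $\chi_{-4}(m)\chi_{12}(r)$ by a constant sign.

We first show that
\begin{equation}\label{eq:Zfinite}
\eta^3Z_a=-\frac1{6Nu}\sum_{(m,r)\in\mathcal C}\chi_{-4}(m)\omega_a(r)\,r^*q^Q,\qquad\mathcal C:=\{(m,r)\in\Z^2:r>0>r^*\}.
\end{equation}
Put $\lambda=t-u\sqrt{3N}\in(0,1)$.
By \eqref{eq:Zdef}, $2\eta^3Z_a$ is the sum of $\chi_{-4}(m)\omega_a(r)(m-r/\sqrt{3N})q^Q$ over $\bigcup_{k\geq0}\sigma^k\mathcal C$; the boundary rays contribute nothing since $\chi_{12}(0)=0$.
Because $t^2\equiv1\pmod N$, we can write $\chi_{-4}(m)\omega_a(r)=\omega^++\omega^-$, where $\omega^\pm$ is odd in $r$ and $\omega^\pm\circ\sigma=\pm\omega^\pm$.
The involution $(m,r)\mapsto\sigma(m,-r)$ of $\mathcal C$ interchanges $r$ and $-r^*$, so
\[
\sum_{\mathcal C}\omega^\pm r\,q^Q=\pm Y^\pm,\qquad\text{where }Y^\pm:=\sum_{\mathcal C}\omega^\pm r^*q^Q.
\]
Now $m-r/\sqrt{3N}=(\lambda r-r^*)/3Nu$, and $\sigma$ multiplies this quantity by $\lambda$.
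So $\omega^\pm$ contributes
\[
\frac1{1\mp\lambda}\cdot\frac{\pm\lambda-1}{3Nu}\,Y^\pm=-\frac{Y^\pm}{3Nu}
\]
to $2\eta^3Z_a$.
This proves \eqref{eq:Zfinite}, and with it the rationality of the coefficients.
(For $N=11$ and $(t,u)=(23,4)$, folding $\mathcal C$ by the involution gives Zagier's series, with range $m>2|r|/11$ and weight $m\sgn r-r/6$.)

With $\xi=\im z/y$, define
\[
\til\Theta(z):=\frac12\sum_{m,r}\chi_{-4}(m)c_a(r)\left(E\big((r-6t\xi)\sqrt{y/6N}\big)-E\big((r^*-6\xi)\sqrt{y/6N}\big)\right)q^Qe\big(\tfrac{r^*z}{2N}\big).
\]
Let $\Theta(z)$ be the entire function obtained by replacing the difference of the two $E$ terms by $\sgn r-\sgn r^*$.
By \eqref{eq:Zfinite} we have $\frac1{2\pi i}\Theta'(0)=-3u\,\eta^3Z_a$.
Define also
\[
\til{\mathcal M}(w):=q^{-\frac{3a^2}{2N}}e\big(-\tfrac{3aw}N\big)\frac{\til A_3(w+a\tau,0;N\tau)}{\eta(N\tau)}.
\]
By \eqref{eq:A3}, $\til{\mathcal M}=\mathcal M+\mathcal R$, where $\mathcal M$ is meromorphic, $\mathcal M(0)=M_a$, and
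\[
\mathcal R(w):=-\frac12\sum_rc_a(r)\left(\sgn r-E\big((r-\tfrac{6\im w}y)\sqrt{y/6N}\big)\right)q^{-\frac{r^2}{24N}}e\big(\tfrac{rw}{2N}\big).
\]
The difference $\til\Theta-\Theta$ is the sum of two absolutely convergent series, one for each $E$ term.
The second vanishes, since its summand is odd in $m^*$ for fixed $r^*$.
The first factors, and we obtain
\begin{equation}\label{eq:Theta}
\til\Theta(z)=\Theta(z)+\vartheta(-3uz;\tau)\,\mathcal R(tz).
\end{equation}
In particular $\frac1{2\pi i}\partial_z\til\Theta(0)=-3u\,\eta^3(Z_a+R_a)$.

The function $\til\Theta$ is a combination of Zwegers' indefinite theta functions for the cosets of the lattice $4\Z\times12N\Z$ in its dual $\Z^2$.
These transform like a Jacobi form of weight $1$ for the Weil representation of that lattice \cite[Proposition 2.7]{Zw1}, so their $z$-derivatives at $0$ transform with weight $2$.
The representation is a tensor product whose second factor is $\rho$, and $\chi_{-4}$ spans an invariant line in the first factor.
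By the symmetry $(m,r)\mapsto(-m,-r)$ we may replace $c_a$ by $\frac12\omega_a$ in $\partial_z\til\Theta(0)$.
Since $V$ is invariant, the span of the $Z_a+R_a$ is stable under $\SL_2(\Z)$.

By \eqref{eq:Theta}, the function
\[
H(z):=\vartheta(-3uz;\tau)\til{\mathcal M}(tz)-\til\Theta(z)=\vartheta(-3uz;\tau)\mathcal M(tz)-\Theta(z)
\]
is meromorphic, and $\frac1{2\pi i}H'(0)=3u\,\eta^3(Z_a-M_a)$.
We claim that
\begin{equation}\label{eq:Hell}
H(z+1)=-\zeta_N^{-3at}H(z),\qquad H(z+N\tau)=-q^{\frac{3N}2}e(3z)H(z).
\end{equation}
For $\til\Theta$, the first law holds term by term, and the second follows from the substitution $(m,r)\mapsto(m+6Nu,r+6Nt)$, which fixes $m^*$ and adds $6N$ to $r^*$.
For $\vartheta(-3uz;\tau)\til{\mathcal M}(tz)$, both laws follow from $t^2-3Nu^2=1$ and the consequence
\[
\til{\mathcal M}(w+mN\tau+n)=(-1)^{m+n}\zeta_N^{-3an}q^{\frac{3Nm^2}2}e(3mw)\til{\mathcal M}(w)
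\]
of \eqref{eq:Aell}.
The residue of $\mathcal M$ at $-a\tau$ is $-q^{3a^2/2N}/(2\pi i\,\eta(N\tau))$.
So the poles of $H$ are at most simple and lie at the points $z_{mn}$, with residues
\begin{equation}\label{eq:res}
\frac{(-1)^{m+n}\zeta_N^{-3an}q^{3(Nm-a)^2/2N}}{2\pi i\,t\,\eta(N\tau)}\,\vartheta(3uz_{mn};\tau).
\end{equation}

Finally, let
\[
\Psi(z):=\frac{\eta^6(N\tau)\,\vartheta(2z;N\tau)}{2\,\vartheta^3(z;N\tau)}\cdot\frac1N\sum_{k=0}^{N-1}\frac{\theta_k(z)\,\theta_{3at-k}(z)}{\theta_k(0)\,\theta_{3at-k}(0)},
\]
noting that $\theta_k(0)=q^{k^2/2N}j(-q^{k+N/2};q^N)\neq0$.
The first factor of $\Psi$ is even.
The second has derivative $0$ at $z=0$, because $\theta_{-k}(z)=\theta_k(-z)$.
Hence $\Psi(z)=(2\pi iz)^{-2}+O(1)$ near $0$.
The poles of $\Psi$ lie in the lattice $\Z+N\tau\Z$, which contains no $z_{mn}$, and the multipliers of $\Psi$ are the reciprocals of those in \eqref{eq:Hell}.
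So $H\Psi$ is an elliptic function, and its residues sum to zero.
The residue at $0$ is $3u\,\eta^3(Z_a-M_a)/2\pi i$, and the residue at $z_{mn}$ is \eqref{eq:res} times $\Psi(z_{mn})$.
Summing over $0\leq m,n<t$ gives the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The function $\Phi(z):=\phi_N(z)+\til A_{3N}(z,3Nz)$ has degree $3N$.
It is entire in $z$, because the functions $R$ in $\til A_{3N}(z,3Nz)$ do not depend on $z$ and the simple poles at $z=0$ cancel.
Hence
\[
\Phi(z)=\sum_{r\text{ odd}}h_r(\tau)\,q^{\frac{r^2}{24N}}e(\tfrac{rz}2),\qquad h_{r+6N}=h_{-r}=-h_r.
\]
Since $\Phi(2z)$ transforms like a Jacobi form of weight $1$ and index $6N$, the vector $\sum h_r\mathfrak e_r$ transforms with weight $\frac12$ under $\rho$ \cite[\S5]{EZ}.
Its inner product with $\mathfrak v_a$ is $4(h_{N-6a}+h_{-N-6a})$, so these functions span a space which is stable under $\SL_2(\Z)$.

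We evaluate
\[
\Lambda(\Phi):=\frac{q^{3a^2/2N}}N\sum_{k=0}^{N-1}(-1)^k\zeta_N^{3ak}\,\Phi\!\left(\frac{a\tau+k}N\right)
\]
in two ways.
The expansion of $\Phi$ gives
\[
\Lambda(\Phi)=\sum_{n\text{ odd}}h_{Nn-6a}\,q^{\frac{Nn^2}{24}}=(h_{N-6a}+h_{-N-6a})\,\eta(N\tau),
\]
as the terms with $3\mid n$ cancel in pairs.
On the other hand, the definitions give
\[
\til A_{3N}(z,3Nz;\tau)=\sum_{l\,(N)}e(lz)\,\til A_3(Nz,3Nz+l\tau;N\tau).
\]
By \eqref{eq:Aell}, the $l$th term depends only on $l$ modulo $N$ and is multiplied by $-\zeta_N^l$ under $z\mapsto z+\frac1N$.
So $\Lambda$ picks out $l=-3a$, and by \eqref{eq:Mtil} it sends $\til A_{3N}(z,3Nz)$ to $\eta(N\tau)\til M_a$.
Therefore $h_{N-6a}+h_{-N-6a}$ is the sum of \eqref{eq:short} and $R_a$.
The $k$th summand in \eqref{eq:short} has coefficients in $\Q(\zeta_N)$, and the Galois group permutes the summands, so the sum has rational coefficients.
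\end{proof}

\section{Proof of Theorem~\ref{thm:single} for prime powers}\label{sec:primepower}

Let $N=p^f$.
Let $\bm F$ be a mock theta vector of order $N$ and level $L$ with rational coefficients, and suppose that each $U_a:=F_a-M_a$ is a theta quotient.
We will prove that every conjugate $\bm F'$ of $\bm F$ satisfies
\begin{equation}\label{eq:small}
\sum_bs_{ab}F'_b=O\big(q^{-\frac1{24N}}\big)\qquad\text{whenever }p\nmid a,
\end{equation}
and then deduce that $N\in\{5,7,13\}$.

Choose $k\geq f$ large enough for Lemma~\ref{lem:unit} to apply to all the $U_a$.
Since $p\nmid L$, each conjugate $\bm F'$ comes from some $\gamma\in\Gamma(p^k)$.
Then $U'_a:=F'_a-M_a$ is a $24$th root of unity times $U_a|\gamma$, so $\bm F'$ has coefficients in $K$.
Invariance under $T^L$ shows that the exponents of $F'_b$ lie in $-\frac{3b^2}{2N}+\Z_{(p)}$.
If $p\nmid b$, these exponents have valuation $-f$ and occur in no other component.
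If $p\mid b$, they have valuation greater than $-f$.

Let $\bm F''$ be the conjugate with $\til{\bm F}''=\til{\bm F}'\|S$; it runs through all conjugates as $\bm F'$ does.
By Lemma~\ref{lem:M}(i) and \eqref{eq:rho},
\begin{equation}\label{eq:G}
G'_a(\tau):=\frac{U'_a(-1/\tau)}{\sqrt{-i\tau/N}}=I'_a+X'_a-P_a,\qquad I'_a:=\sum_{p\mid b}s_{ab}F''_b,\quad X'_a:=\sum_{p\nmid b}s_{ab}F''_b.
\end{equation}
We omit the primes when $\bm F'=\bm F$.
From now on we assume that $p\nmid a$.
There is a matrix in $\Gamma(L)$, diagonal modulo $p^k$, which carries $U_1$ to a root of unity times $U_a$.
So by Lemma~\ref{lem:unit}(ii) the numbers
\[
\mu:=v(U'_a)\in\Z\qquad\text{and}\qquad w:=v(G'_a)
\]
depend neither on $a$ nor on the conjugate.
With $\mu^-:=\min(\mu,0)$ and $\kappa$ as in Lemma~\ref{lem:local}, we have $v(X'_a)\geq\mu^-+\kappa$ and $v(P_a)=-\kappa$.

If $f=1$ then $I'_a=0$.
If $f\geq2$ then $I'_a$ has coefficients in $K(\zeta_{N/p})$, whose value group is $p\kappa\Z$.
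Lemma~\ref{lem:local} provides a term of $G_1$ of valuation at most $w+2\kappa$ to which $I_1$ does not contribute.
Hence $w\geq\mu^--3\kappa$, and so $v(I_1)\geq\mu^--3\kappa$ by \eqref{eq:G}.
As $p>3$, this forces $v(I_1)\geq\mu^-$.
Returning to \eqref{eq:G}, we find that
\begin{equation}\label{eq:w}
w=-\kappa\ \text{ if }\mu\geq0,\qquad w\geq\mu\ \text{ if }\mu<0.
\end{equation}

Next we observe that every $G'_a$ has a pole at $\infty$.
The only component of $\bm F''$ which can contain $q^{-1/24N}$ is the one with $6b=N\pm1$.
So the coefficient of $q^{-1/24N}$ in $G'_a$ is $s_{ab}\lambda-1/(2\sin\frac{\pi a}N)$ for some $\lambda\in K$.
The first term is zero or has valuation in $\kappa+\Z$, and the second has valuation $-\kappa$.
Since $0<2\kappa<1$, the coefficient is nonzero.

We now show that $\mu\geq0$.
Suppose that $\mu<0$, and consider the modular function $Y:=U_1/\eta(N\tau)$.
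We claim that for every $\gamma\in\Gamma_0(p)$,
\begin{equation}\label{eq:claim}
v(Y\circ\gamma)\leq\mu\leq v(Y\circ\gamma S),\qquad\text{and }Y\circ\gamma S\text{ has a pole at }\infty.
\end{equation}
For $\gamma_0\in\Gamma_0(N)$ we have $\til{\bm M}\|\gamma_0=\til{\bm M}$, so $Y\circ\gamma_0\doteq U'_a/\eta(N\tau)$ for some conjugate and some $a$ prime to $p$.
Since $\gamma S$ has the form $\gamma_0ST^n$, we obtain $(Y\circ\gamma S)(\tau-n)\doteq G'_a(\tau)/\eta(\tau/N)$.
This gives the assertions about $Y\circ\gamma S$.

Similarly, $\gamma$ has the form $\gamma_0\gamma_c$ with $p\mid c$ and $0\leq c<N$.
If $c=0$ then $v(Y\circ\gamma)=\mu$.
Otherwise let $g=(c,N)$.
Since $\gamma_c=ST^{-c}S^{-1}$, the $(a,a)$ entry of $\rho(\gamma_c)$ is, by \eqref{eq:rho},
\[
\rho_{aa}\doteq\frac1N\sum_bs_{ab}^2\,\zeta_N^{3\cdot\overline2cb^2}=\frac1N\sum_{n\,(N)}\big(1-\zeta_N^{6an}\big)\zeta_N^{3\cdot\overline2cn^2}\doteq\sqrt{g/N}.
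\]
Here the terms containing $\zeta_N^{6an}$ sum to zero, as one sees by replacing $n$ with $n+N/p$, and the rest is a quadratic Gauss sum.
Now $U'_a|\gamma_c$ equals $\sum_b\rho_{ab}F^*_b$ minus the holomorphic part of $\til M_a|\gamma_c$, where $\bm F^*$ is a conjugate of $\bm F$.
We have $v(F^*_a)=\mu<0$, and no other component shares an exponent with $F^*_a$.
So Lemma~\ref{lem:M}(iii) gives $v(U'_a|\gamma_c)\leq\mu+v(\sqrt{g/N})$, and then $v(Y\circ\gamma)\leq\mu$.
This proves \eqref{eq:claim}.

Let $\Pi$ be the product of the finitely many distinct functions $Y\circ\gamma$ with $\gamma\in\Gamma_0(p)$.
By Lemma~\ref{lem:unit}(i) the valuations of these functions are those of their leading coefficients, so \eqref{eq:claim} gives $v(\Pi)\leq v(\Pi\circ S)$.
But $\Pi$ is a modular function on $\Gamma_0(p)$ without zeros or poles in $\HH$, and it has a pole at the cusp $0$.
Since $\Gamma_0(p)$ has two cusps, $\Pi^{p-1}$ is a constant times $(\eta(p\tau)/\eta(\tau))^{24n}$ for some $n>0$.
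The transformation law of $\eta$ then gives
\[
v(\Pi\circ S)=v(\Pi)-\frac{12n}{p-1}<v(\Pi),
\]
a contradiction.

Thus $\mu\geq0$, and $w=-\kappa$ by \eqref{eq:w}.
By \eqref{eq:G} we have $v(I'_a)\geq-\kappa$, hence $v(I'_a)\geq0$, and so $v(I'_a+X'_a)\geq0$.
The leading coefficient of $G'_a$ has valuation $-\kappa$ by Lemma~\ref{lem:unit}(i), so the leading exponent must occur in $P_a$.
Therefore $G'_a=O(q^{-1/24N})$, and \eqref{eq:small} follows.

Suppose for a moment that $N=p\geq11$ and that the coefficients are arbitrary.
The numbers $\mu$ and $w$ are still well defined, and $I'_a=0$.
If $\mu<0$, then the leading terms of $M_1$ and $U''_1$ cannot cancel, so $F''_1$ has a pole of order at least $(p-6)^2/24p>1/24p$.
The leading term of $G'_a$ is then a polar term of $X'_a$, so $w\geq\mu$.
Hence \eqref{eq:claim} holds and leads to the same contradiction.
If $\mu\geq0$, then $w=-\kappa$ by \eqref{eq:G}.
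So \eqref{eq:small} holds in this case as well.

Finally, let $\overline{\bm F}$ be the average of the conjugates, and let $W$ be the span of the vectors $\mathfrak v_a$ and $\rho(S)\mathfrak v_a$ with $p\nmid a$.
The bound \eqref{eq:small} holds for $\overline{\bm F}$, and separating exponents gives $\overline F_b=O(q^{-1/24N})$ for $p\nmid b$.
So Proposition~\ref{prop:CD} shows that $N\in\{5,7,13\}$, provided that $W$ is invariant.

If $f=1$ then $W=V$, so let $f\geq2$.
The space $W$ is stable under $\rho(S)$, because $\rho(S)^2$ is a scalar on $V$.
It is spanned by the eigenvectors $\mathfrak v_a$ of $\rho(T)$ and the vectors $\mathfrak w_n:=\sum_{p\mid b}(-1)^b\sin(\frac{6\pi nb}N)\mathfrak v_b$, where $p\nmid an$.
On multiples $b$ of $p$, the eigenvalue of $\rho(T)$ in \eqref{eq:rho} is an even function of $b$ with period $N/p$.
It is therefore a linear combination of the functions $\cos(6\pi plb/N)$ with $l\in\Z$.
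Hence $\rho(T)\mathfrak w_n$ is a linear combination of the $\mathfrak w_{n\pm pl}$, and $W$ is invariant.
\qed

\section{The remaining cases of Theorem~\ref{thm:single}}\label{sec:remaining}

Now let $N$ be arbitrary, and let $\bm F$ be as in Theorem~\ref{thm:single}, of level $L$.
Write $N=p^fN'$ with $f\geq1$ and $p\nmid N'$, and put
\[
F^\flat_a(\tau):=F_{N'a}(\tau/N'),\qquad1\leq a\leq\tfrac12(p^f-1).
\]
The functions $M_{N'a}(\tau/N')$ and $R_{N'a}(\tau/N')$ are the functions $M_a$ and $R_a$ of order $p^f$.
Let $\gamma\in\Gamma(L)\cap\Gamma_0(N')$.
Then $\til F_{N'a}|\gamma$ is a linear combination of the $\til F_b$.
By Lemma~\ref{lem:weil} in order $p^f$, it is a combination of the $R_{N'b}$ modulo holomorphic functions, so only the $\til F_{N'b}$ occur.
Thus $\bm F^\flat$ is a mock theta vector of order $p^f$ and level $LN'$.
Section~\ref{sec:primepower} gives $p^f\in\{5,7,13\}$, so $N$ is squarefree.

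Each conjugate $\bm F'$ of $\bm F$ comes from some $\smat ABCD\in\Gamma(N)$.
Then $(\bm F')^\flat$ is the conjugate of $\bm F^\flat$ under $\smat A{N'B}{C/N'}D$, since the completed vectors have proportional components and equal nonholomorphic parts.
By \eqref{eq:small}, the holomorphic part of $(\til F')^\flat_1|S$ is $O(q^{-1/24p})$.
So that of $\til F'_{N'}|S$ is $O(q^{-1/24N})$.
Averaging over the conjugates gives a vector $\overline{\bm F}$ of level $1$ with
\begin{equation}\label{eq:composite}
\big\langle\overline{\bm F},\,\rho(T)^n\rho(S)\mathfrak v_{N'}\big\rangle=O\big(q^{-\frac1{24N}}\big)\qquad\text{for all }n\in\Z.
\end{equation}

Let $\mathcal O$ be the group of residues $o$ modulo $12N$ with $o\equiv1\pmod{12}$ and $o^2\equiv1\pmod N$.
The maps $\mathfrak e_h\mapsto\mathfrak e_{oh}$ preserve $V$ and commute with $\rho$.
Let $W\subseteq V$ be the invariant subspace on which each $o$ acts by the sign congruent to $o$ modulo $p$.
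It contains $\mathfrak v_{N'}$, and its elements have coordinate zero at $\mathfrak v_b$ when $p\mid b$.
Since $N$ is squarefree, two residues modulo $N$ with the same square lie in one $\mathcal O$-orbit.
So the eigenspaces of $\rho(T)$ in $W$ are one-dimensional.
The vector $\rho(S)\mathfrak v_{N'}$ has a nonzero component in each of them, because $s_{N'b}\neq0$ for $p\nmid b$.
Hence the vectors in \eqref{eq:composite} span $W$, and Proposition~\ref{prop:CD} gives $N\in\{5,7,13\}$.

We turn to existence.
For $N=p\in\{5,7,13\}$, take $k_1,k_2,k_3$ from the table below, let $\lambda:=k_2k_3/k_1$, and define
\[
\phi(z):=\lambda\,\frac{\eta^3\,\vartheta(k_1z)}{\vartheta(k_2z)\vartheta(k_3z)},\qquad
U_a:=\frac{\phi[\frac ap,0](p\tau)}{\eta(p\tau)}=-\lambda\,\frac{\eta^2(p\tau)J_{k_1a}}{J_{k_2a}J_{k_3a}},\qquad F_a:=M_a+U_a,
\]
where $J_n:=q^{(p-2n)^2/8p}j(q^n;q^p)=-J_{n+p}$.
The last two columns are read off from the products.
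\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l}
p&(k_1,k_2,k_3)&24p\cdot\text{(orders of }U_1,U_2,\dots)&\text{principal part of }\bm F\\\hline
5&(3,1,1)&-1,\ 71&-\frac13q^{-1/120}\,\mathfrak v_1\\
7&(4,1,2)&-1,\ 143,\ 47&\frac12q^{-1/168}\,\mathfrak v_1\\
13&(6,2,3)&-49,\ 623,\ 287,\ 191,\ 23,\ 95&q^{-1/312}\,\mathfrak v_2
\end{array}
\]
In each case $\phi$ has degree $2p-3$, so $\til{\bm F}\|\gamma=\til{\bm F}$ for $\gamma\in\Gamma_0(p)$ by Lemmas~\ref{lem:M}(ii) and~\ref{lem:weil}.
Put $x=\pi a/p$.
By Lemma~\ref{lem:M}(i) and \eqref{eq:bracket}, the holomorphic part of $\til F_a(-1/\tau)/\sqrt{-i\tau/p}$ is
\[
P_a-i\,\frac{\phi(\frac ap;\frac\tau p)}{\eta(\frac\tau p)}=\left(\frac1{2\sin x}-\frac{\lambda\sin k_1x}{2\sin k_2x\,\sin k_3x}\right)q^{-\frac1{24p}}+O\big(q^{\frac{23}{24p}}\big).
\]
In all three cases the coefficient equals $2\lambda\sin x$.
The table shows that $\sum_bs_{ab}F_b$ has this expansion as well.
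So the holomorphic function $\bm D:=\til{\bm F}\|S-\til{\bm F}$ is $O(q^{23/24p})$.

For any $\gamma\in\SL_2(\Z)$, the difference $\til{\bm F}\|\gamma-\til{\bm F}$ is either $0$ or $\bm D\|T^n$ for some $n$.
Hence $\bm D\|\gamma=\til{\bm F}\|S\gamma-\til{\bm F}\|\gamma$ is also $O(q^{23/24p})$.
Since $p<23$, the components of $\bm D/\eta$ are holomorphic modular functions which vanish at every cusp.
So $\bm D=0$, and $\bm F$ is a mock theta vector of level $1$.
For $p=5$ and $7$, its components are, up to normalization, the right-hand sides of the identities for $\chi_0,\chi_1$ and for the seventh order functions.

It remains to consider $\bm Z$, whose exponents exceed $-\frac18$ and are congruent to $-\frac1{24N}$ modulo $\frac1N$.
For $p=5$ and $7$, formula \eqref{eq:Zfinite} with $(t,u)=(4,1)$ and $(55,12)$ gives the principal parts
\[
\frac{-11+1}{30}\,q^{-\frac1{120}}\,\mathfrak v_1\qquad\text{and}\qquad\frac{197+41+13+1}{504}\,q^{-\frac1{168}}\,\mathfrak v_1.
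\]
These agree with the table, so $(\bm Z-\bm F)/\eta$ vanishes at the cusp and $\bm Z=\bm F$.
For $p=13$ and $(t,u)=(25,4)$, the coefficient of $q^{-25/312}$ in $Z_3$ comes from $(m,r)=(1,5)$ and $(5,31)$, and it equals $\pm\frac{31+5}{312}$.
So $\bm Z$ violates \eqref{eq:small}.
This finishes the proof of Theorem~\ref{thm:single}.
\qed

\section{Proof of Lemma~\ref{lem:local}}\label{sec:lemma}

Let $U_0$ and $G_0$ be the series $U$ and $U|S$ divided by their leading terms.
The coefficients of $U_0$ are rational algebraic integers, so
\[
U_0=\prod_{n\geq1}(1-q^{n/L})^{x(n)}
\]
for some $L$ prime to $p$ and uniquely determined integers $x(n)$.
A power of $U_0$ is the product of its Galois conjugates.
Apart from its leading term, $j(\xi q^a;q^m)$ is the product of the factors $1-\xi^{\pm1}q^r$ with $r>0$ and $r\equiv\pm a\pmod m$.
The norm of such a factor is a finite product $\prod_d(1-q^{dr})^{b_d}$, in which the $b_d$ depend neither on $r$ nor on the sign.
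It follows that $x$ extends to an even periodic function on $\Z$.
From now on let $m$ denote its least period.

Thus $U_0^2$ is, up to a power of $q$, a product of powers of $\eta(m\tau/L)$ and the Siegel functions $g_{k/m,0}(m\tau/L)$.
Since $U$ is modular and a nonconstant power of $q$ is not, the leading exponent of $U$ is
\begin{equation}\label{eq:delta}
\frac m{4L}\sum_{k=0}^{m-1}x(k)B_2(\tfrac km)\equiv\frac1{4Lm}\sum_{k=0}^{m-1}x(k)k^2\pmod{\Z_{(p)}}.
\end{equation}
With $X:=q^{L/m}$, the transformation laws under $S$ give
\[
G_0=\prod_{n\geq1}\prod_{k=0}^{m-1}(1-\zeta_m^kX^n)^{x(k)}.
\]
Therefore, writing $\widehat x(l):=\sum_{k=0}^{m-1}x(k)\zeta_m^{kl}$,
\begin{equation}\label{eq:log}
X\frac d{dX}\log G_0=-\sum_{n\geq1}\Big(\sum_{l\mid n}\frac nl\,\widehat x(l)\Big)X^n.
\end{equation}

By hypothesis \eqref{eq:delta} has valuation $-f$, so $v(m)\geq f$.
If $v(m)>f$, then the hypothesis on the exponents of $U|S$ makes $G_0$ a series in $X^p$.
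Then \eqref{eq:log} and induction give $\widehat x(l)=0$ whenever $p\nmid l$, so $x$ has period $m/p$, which is impossible.
Hence $v(m)=f$, and $p\nmid\sum x(k)k^2$.

Let $\varpi:=\zeta_N+\zeta_N^{-1}-2$, which has valuation $2\kappa<1$.
Since $x$ is even and $\zeta_N^k+\zeta_N^{-k}\equiv2+k^2\varpi\pmod{\varpi^2}$, we have
\[
2\,\widehat x(m/N)\equiv2\sum_kx(k)+\varpi\sum_kx(k)k^2\pmod{\varpi^2}.
\]
The first term on the right has valuation $0$ or at least $1$, and the second has valuation $2\kappa$.
So $v(\widehat x(m/N))\leq2\kappa$.
Let $l$ be the least positive integer prime to $p$ with $v(\widehat x(l))\leq2\kappa$.
Then the coefficient of $X^l$ in \eqref{eq:log} has valuation at most $2\kappa$.
Since $1/G_0$ has $v$-integral coefficients, $X\,dG_0/dX$ also has valuation at most $2\kappa$.
As $2\kappa<1$, it follows that $G_0$ has a term $c\,X^n$ with $p\nmid n$ and $v(c)\leq2\kappa$.

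The terms of $U|S$ which correspond to $1$ and $c\,X^n$ both have valuation at most $v(U|S)+2\kappa$.
Their exponents lie in $\frac1N\Z_{(p)}$ and differ by $nL/m$, which has valuation $-f$.
So at least one of the two exponents has valuation $-f$.
\qed

\begin{thebibliography}{BGKR}

\bibitem[An1]{A1} N.~Andersen, \emph{Vector-valued modular forms and the mock theta conjectures}, arXiv:1604.05294.

\bibitem[An2]{A2} N.~Andersen, \emph{Vector-valued modular forms and the seventh order mock theta functions}, in: Analytic number theory, modular forms and $q$-hypergeometric series, Springer Proc. Math. Stat. \textbf{221}, 2017.

\bibitem[AG]{AG} G.~E. Andrews and F.~G. Garvan, \emph{Ramanujan's ``lost'' notebook VI: the mock theta conjectures}, Adv. Math. \textbf{73} (1989), 242--255.

\bibitem[BGKR]{BGKR} J.~G. Bradley-Thrush, F.~Garvan, J.~Kalita, and L.~Rolen, \emph{Some convolution identities for mock modular forms arising from the theory of holomorphic projection}, arXiv:2608.13324.

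\bibitem[CD]{CD} M.~C.~N. Cheng and J.~F.~R. Duncan, \emph{Optimal mock Jacobi theta functions}, Adv. Math. \textbf{372} (2020); arXiv:1605.04480.

\bibitem[CDS]{CDS} O.~Costin, G.~V. Dunne, and A.~Saraeb, \emph{Resurgent rigidity of mock theta functions: uniqueness and natural boundary crossing}, arXiv:2609.40276.

\bibitem[DMZ]{DMZ} A.~Dabholkar, S.~Murthy, and D.~Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[GM]{GM} B.~Gordon and R.~J. McIntosh, \emph{A survey of classical mock theta functions}, in: Partitions, $q$-series, and modular forms, Dev. Math. \textbf{23}, Springer, 2012, 95--144.

\bibitem[Hi1]{H1} D.~Hickerson, \emph{A proof of the mock theta conjectures}, Invent. Math. \textbf{94} (1988), 639--660.

\bibitem[Hi2]{H2} D.~Hickerson, \emph{On the seventh order mock theta functions}, Invent. Math. \textbf{94} (1988), 661--677.

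\bibitem[HM]{HM} D.~Hickerson and E.~Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. Lond. Math. Soc. \textbf{109} (2014), 382--422.

\bibitem[KL]{KL} D.~S. Kubert and S.~Lang, \emph{Modular units}, Springer, 1981.

\bibitem[LS]{LS} Y.~Li and M.~Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, Adv. Math. \textbf{399} (2022).

\bibitem[MZ]{MZ} E.~T. Mortenson and S.~Zwegers, \emph{The mixed mock modularity of certain duals of generalized quantum modular forms of Hikami and Lovejoy}, arXiv:2207.02591.

\bibitem[NR]{NR} P.~Nasri-Roudsari, \emph{On an eleventh order mock theta conjecture of Garvan}, arXiv:2612.25022.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Za]{Za} D.~Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009), 143--164.

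\bibitem[Zw1]{Zw1} S.~Zwegers, \emph{Mock theta functions}, PhD thesis, Universiteit Utrecht, 2002; arXiv:0807.4834.

\bibitem[Zw2]{Zw2} S.~Zwegers, \emph{Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019).

\end{thebibliography}

\end{document}
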